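# A Complete Adjustment Criterion under Selection Bias, Background Knowledge and Feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** The generalized adjustment criterion of Perković, Textor, Kalisch and Maathuis characterizes the adjustment sets of a maximal ancestral graph (MAG) and of a whole Markov equivalence class. It assumes that there is no selection bias and no feedback. We give a necessary and sufficient criterion for an arbitrary set of Markov equivalent MAGs, with latent selection variables allowed. This covers partial ancestral graphs (PAGs) refined by any background knowledge about the MAG. The criterion consists of one amenability condition on the set and two conditions that can be checked in any single member. For PAGs it can be tested in polynomial time, and it remains necessary and sufficient when causal cycles are admitted.

## 1 INTRODUCTION

Can a causal effect be estimated by covariate adjustment when the sample was selected in an unknown way and the causal graph is only partly known?

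Without selection, much is known. The back-door criterion (Pearl, 1993) is sufficient in directed acyclic graphs (DAGs). Necessary and sufficient criteria were found by Shpitser et al. (2010) for DAGs and by van der Zander et al. (2014) for MAGs. Perković et al. (2015, 2018) extended them to Markov equivalence classes, and left selection variables as an open problem. Perković et al. (2017) added background knowledge, assuming that there are no latent variables.

Under selection, Correa et al. (2018) characterized adjustment for population effects in a known diagram. The work closest to this paper is by Chen and Mooij (2026). They give a complete causal calculus and a complete identification algorithm for ancestral graphs with selection, along with an adjustment criterion. We know of no proof that an adjustment criterion is necessary in that setting. Their theory admits background knowledge if the refined graph retains certain closure properties of PAGs, which can fail (Example 4.2). For cyclic models, Forré and Mooij (2019) give a sufficient criterion in a known graph, and Garcez Vicente et al. (2026) treat pre-treatment covariates.

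In this paper, we characterize adjustment for every nonempty set of Markov equivalent MAGs, with arbitrary latent and selection variables and arbitrary sets of treatments and outcomes. We also show that the resulting sets stay valid under feedback.

As an illustration, suppose the data determine the equivalence class of the MAG

$$A - B - C - D - A,\qquad A\to X\leftarrow E,\qquad X\to Y\leftarrow C .$$

No MAG without undirected edges is equivalent to it, so the criterion of Perković et al. (2015) does not apply. Our criterion shows that a set is valid for the effect of $X$ on $Y$ exactly when it contains $A$, or $C$, or both $B$ and $D$.

Our target is the effect given selection, as in Abouei et al. (2024) and Chen and Mooij (2026). Section 3 explains why the unselected population is out of reach. We do not consider identification by other means than adjustment.

## 2 PRELIMINARIES

**Walks and paths.** Two distinct nodes are joined by at most one edge, of type $\to$, $\leftrightarrow$ or $-$. The symbol $\bullet$ stands for either mark. An edge is *into* a node where it has an arrowhead, and *out of* a node where it has a tail. A *walk* may repeat nodes, and a *path* may not. A walk from $\mathbf X$ to $\mathbf Y$ is *proper* if only its first entry lies in $\mathbf X$. A walk is *anterior* if each edge is out of the earlier of its two nodes; its first node is then *anterior to* its last. We write $A\rightsquigarrow B$ for a directed path, possibly of length zero, and $\mathrm{An}$ and $\mathrm{Pa}$ for ancestors and parents. A triple of consecutive entries is *unshielded* if its ends are distinct and nonadjacent. A walk is unshielded if all its triples are.

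**Open walks.** An interior entry of a walk is a *collider* if both neighbouring edges are into it. On a *collider walk*, all interior entries are colliders. A walk is *open given* $\mathbf B$ if its colliders lie in $\mathbf B$ and its other interior entries do not. We use the standard fact that two nodes outside $\mathbf B$ are m-separated given $\mathbf B$ if and only if no such walk joins them.

**Maximal ancestral graphs.** We follow Richardson and Spirtes (2002). A graph is *ancestral* if there is no edge $B\,\bullet\!\!\to A$ with $A$ anterior to $B$, and no node has both an arrowhead and an undirected edge. An *inducing path* in such a graph is a collider path each of whose interior nodes is an ancestor of an endpoint. A *MAG* is an ancestral graph in which every inducing path has adjacent endpoints. MAGs are *Markov equivalent* if they have the same m-separations.

A path $\langle V,Q_1,\dots,Q_k,A,W\rangle$ is *discriminating for* $A$ if $V$ and $W$ are nonadjacent and each $Q_i$ is a collider and a parent of $W$. We allow $k=0$, which gives an unshielded triple. We use three facts, of which the first is immediate.

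- **(F1)** In a MAG, a walk without colliders whose first edge is out of its first node is anterior. If that edge is directed, the walk is a directed path.
- **(F2)** Two nonadjacent nodes of a MAG are m-separated by the set of all other nodes anterior to one of them (Richardson and Spirtes, 2002, Theorem 4.2).
- **(F3)** Two MAGs are Markov equivalent if and only if they have the same adjacencies and, on every path that is discriminating for a node $A$ in both, $A$ is a collider in both or in neither (Spirtes and Richardson, 1996; see also Zhang, 2008b).

In particular, an unshielded walk has the same colliders in all equivalent MAGs.

**Latent and selection variables.** Let $\mathcal D$ be a DAG on $\mathbf V\cup\mathbf L\cup\mathbf S$, the observed, latent and selection variables. A walk between $A,B\in\mathbf V$ is *inducing in* $\mathcal D$ if its interior non-colliders lie in $\mathbf L$ and its colliders lie in $\mathrm{An}(\{A,B\}\cup\mathbf S)$. For $A\ne B$, removing loops turns it into an inducing path. The *MAG of* $\mathcal D$ joins $A$ and $B$ if such a path exists. The edge is out of $A$ exactly when $A\in\mathrm{An}(\{B\}\cup\mathbf S)$.

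Every MAG is the MAG of its *canonical DAG*. This is obtained by replacing each $A\leftrightarrow B$ by $A\leftarrow L_{AB}\to B$, and each $A-B$ by $A\to S_{AB}\leftarrow B$ (Richardson and Spirtes, 2002, Theorem 6.4).

**Visible edges.** An edge $X\to W$ of a MAG is *visible* if there is a collider path into $X$ that starts at a node nonadjacent to $W$ and whose interior nodes are parents of $W$ (Zhang, 2008a). We call this path a *witness*. It may be a single edge.

**Causal models.** In a *model* for a directed graph, each variable takes values in a standard Borel space and is a measurable function of its parents and its own independent noise. The intervention $do(\mathbf x)$ replaces the equations of $\mathbf X$ by constants. Selection variables are binary, and we observe the law of $\mathbf V$ given $\mathbf S=1$. If the graph has cycles, we require the model to be *simple*: every subsystem of equations has a unique solution, measurable in the remaining variables and the noises (Bongers et al., 2021).

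**Acyclifications.** An *acyclification* of a directed graph treats each strongly connected component $K$ with $|K|>1$ as follows. Delete all edges into nodes of $K$. Add a latent node $U_K$ with parents $\mathrm{Pa}(K)\setminus K$ and children $K$. Choose a *leader* $R_K\in K$, and add edges from it to the rest of $K$. All acyclifications have the same separations among the original nodes, namely the $\sigma$-separations of the cyclic graph (Mooij and Claassen, 2020).

**Classes.** A *class* $\mathcal C$ is any nonempty set of Markov equivalent MAGs on $\mathbf V$. An *arrowhead of* $\mathcal C$ is one that occurs in every member. An edge is *visible in* $\mathcal C$ if it is the same visible edge $X\to W$ in every member. We say that $\mathcal C$ *represents* a directed graph if it contains the MAGs of all its acyclifications. For a DAG, this means that $\mathcal C$ contains its MAG.

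A full equivalence class is described by its *PAG*, which shows the marks common to all members and has circles elsewhere. It represents every directed graph whose $\sigma$-separations given $\mathbf S$ match its m-separations. Background knowledge about the MAG singles out a subclass.

## 3 MAIN RESULT

Let $\mathbf X,\mathbf Y,\mathbf Z\subseteq\mathbf V$ be pairwise disjoint, with $\mathbf X$ and $\mathbf Y$ nonempty. All models are assumed to satisfy positivity. That is, $\mathbf S=1$ has positive probability without intervention and under each $do(\mathbf x)$, and $(\mathbf X,\mathbf Z)$ given $\mathbf S=1$ has a positive density with respect to a product measure.

**Definition 3.1 (Adjustment set).** $\mathbf Z$ is an *adjustment set* relative to $(\mathbf X,\mathbf Y)$ in $\mathcal C$ if every model for every DAG represented by $\mathcal C$ satisfies

$$f(\mathbf y\mid do(\mathbf x),\mathbf S=1)=\int f(\mathbf y\mid \mathbf x,\mathbf z,\mathbf S=1)\,f(\mathbf z\mid \mathbf S=1)\,d\mathbf z, \tag{$*$}$$

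as an equality of distributions for almost every $\mathbf x$.

With $f(\mathbf y\mid do(\mathbf x))$ on the left, no set would ever qualify. Indeed, adding $Y\leftarrow L\to S$ to a DAG, with new nodes $L$ and $S$, does not change its MAG. If only these two edges have an effect, the right side is $f(\mathbf y\mid\mathbf S=1)$, which can differ from $f(\mathbf y\mid do(\mathbf x))=f(\mathbf y)$.

**Definition 3.2 (Amenability).** A path $\langle V_0,\dots,V_n\rangle$ is *possibly causal* in $\mathcal C$ if no edge between $V_i$ and $V_j$ with $i<j$ has an arrowhead of $\mathcal C$ at $V_i$. The class is *amenable* relative to $(\mathbf X,\mathbf Y)$ if every proper possibly causal path from $\mathbf X$ to $\mathbf Y$ starts with an edge that is visible in $\mathcal C$.

Note that chords are inspected as well as the edges of the path. This device is due to Perković et al. (2017). An anterior path in any member is possibly causal, and for a single MAG the two notions coincide.

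**Definition 3.3 (Adjustment criterion for classes).** Let $\mathcal M\in\mathcal C$. Then $\mathbf Z$ satisfies the *criterion* relative to $(\mathbf X,\mathbf Y)$ in $(\mathcal C,\mathcal M)$ if

- **(0)** $\mathcal C$ is amenable relative to $(\mathbf X,\mathbf Y)$,
- **(1)** no proper directed path from $\mathbf X$ to $\mathbf Y$ in $\mathcal M$ meets $\mathbf Z$, and
- **(2)** every proper walk from $\mathbf X$ to $\mathbf Y$ in $\mathcal M$ that is open given $\mathbf Z$ is a directed path.

The use of walks follows Henckel et al. (2024). Descendants of mediators need no separate condition, since (2) excludes walks such as $X\to W\to Z\leftarrow W\to Y$.

**Theorem 3.4.** *For every class $\mathcal C$ and every $\mathcal M\in\mathcal C$, the following are equivalent:*

- *(i) $\mathbf Z$ is an adjustment set relative to $(\mathbf X,\mathbf Y)$ in $\mathcal C$.*
- *(ii) $\mathbf Z$ satisfies the criterion relative to $(\mathbf X,\mathbf Y)$ in $(\mathcal C,\mathcal M)$.*
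- *(iii) Formula $(*)$ holds in every model for every directed graph, cyclic or not, that $\mathcal C$ represents.*

Thus a class either has no adjustment set, or has exactly the adjustment sets of any one of its members.

**Proposition 3.5.** *Given the arrowheads and visible edges of $\mathcal C$ and one member, the criterion can be tested in polynomial time. For a full equivalence class, these inputs can be computed from the PAG in polynomial time.*

## 4 EXAMPLES

**Example 4.1.** Consider the full equivalence class from the Introduction. Every member has undirected edges, since the chordless four-cycle has no collider. The collider $A\to X\leftarrow E$ is unshielded. Hence $X\to Y$ is the only possibly causal path from $X$ to $Y$, and it is visible in the class. Any other open proper walk from $X$ to $Y$ starts with $X\leftarrow A$, moves within the cycle, and ends with $C\to Y$. This gives the adjustment sets listed in the Introduction.

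**Example 4.2.** Let $A,B,C,X$ be pairwise adjacent, and let $Y$ be adjacent to $C$ and $X$. Let $\mathcal M$ orient all edges in the order $A,B,C,X,Y$. The reverse order gives an equivalent MAG, so the full class is not amenable.

Now add the knowledge $A\,\bullet\!\!\to X$ and $C\,\bullet\!\!\to X$. Then $X\to Y$ is visible in the restricted class. Every other path from $X$ to $Y$ contains $C$, and so is not possibly causal. The class is therefore amenable, and $\mathcal M$ shows that the adjustment sets are the sets containing $C$.

The order $A,C,X,B,Y$ also gives a member, so the mark at $X$ on its edge to $B$ is undetermined. Given $C\,\bullet\!\!\to X$, the sufficiently oriented PAGs of Chen and Mooij (2026) would then require $C\,\bullet\!\!\to B$. This is false in $\mathcal M$.

**Example 4.3.** Amenability cannot be checked member by member. Consider the equivalent MAGs

$$\mathcal M_1:\ B\to A\to Y,\quad B\to X\leftarrow A,\quad C\leftarrow X\to Y,$$
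$$\mathcal M_2:\ B\leftarrow A\leftarrow Y,\quad B\leftarrow X\to A,\quad C\to X\to Y.$$

In both, $X\to Y$ is visible and is the only directed path from $X$ to $Y$. Each has an adjustment set, but $\mathcal M_1$ requires $A$ and $\mathcal M_2$ forbids it. Condition (0) detects the conflict, because $\langle X,A,Y\rangle$ is possibly causal in $\{\mathcal M_1,\mathcal M_2\}$.

## 5 PROOF OF THEOREM 3.4

We need four main lemmas. The first concerns a single DAG on $\mathbf V\cup\mathbf L\cup\mathbf S$. Call a proper walk from $\mathbf X$ to $\mathbf Y$ in it *transmitting* if it is open given $\mathbf S$ and starts with an edge out of $\mathbf X$.

**Lemma 5.1.** *Formula $(*)$ holds in every model for a DAG $\mathcal D$ if and only if*

- *(a) no proper walk from $\mathbf X$ to $\mathbf Y$ that is open given $\mathbf S$ starts with an edge into a node of $\mathbf X\cap\mathrm{An}(\mathbf S)$, and*
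- *(b) the proper walks from $\mathbf X$ to $\mathbf Y$ that are open given $\mathbf Z\cup\mathbf S$ are exactly the transmitting walks.*

*Suppose $\mathcal D$ is an acyclification in which $R_K\in\mathbf X$ whenever $K$ meets $\mathbf X$. Then (a) and (b) also imply $(*)$ in every model for the cyclic graph.*

Note that (b) forces transmitting walks to avoid $\mathbf Z$. The second lemma passes to a single MAG.

**Lemma 5.2.** *All DAGs with MAG $\mathcal M$ satisfy (a) and (b) if and only if $\{\mathcal M\}$ is amenable and $\mathcal M$ satisfies (1) and (2).*

The last two lemmas pass to a class.

**Lemma 5.3.** *If every member of $\mathcal C$ is amenable on its own and satisfies (1) and (2), then $\mathcal C$ is amenable.*

**Lemma 5.4.** *If $\mathcal C$ is amenable and one member satisfies (1) and (2), then every member does.*

**Proof of Theorem 3.4.** Assume (i). By Lemmas 5.1 and 5.2, every member is amenable and satisfies (1) and (2). Lemma 5.3 gives (ii).

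Assume (ii). Each member is amenable, since its anterior paths are possibly causal in $\mathcal C$. Each satisfies (1) and (2) by Lemma 5.4. By Lemma 5.2, every acyclification of a represented graph satisfies (a) and (b), and Lemma 5.1 gives (iii). Finally, (iii) includes (i). $\square$

### 5.1 PROOF OF LEMMA 5.1

**Sufficiency.** We construct an auxiliary set $\mathbf O$, possibly latent, with three separation properties. The final calculation is that of Forré and Mooij (2019). The choice of $\mathbf O$ is modelled on the optimal adjustment set of Henckel et al. (2022).

Add a childless node $Y^*$ with parents $\mathbf Y$, whose value is the vector $\mathbf Y$. Conditions (a) and (b) carry over to the outcome $Y^*$. Define three sets:

- $\mathbf F$ consists of $Y^*$ and all nodes outside $\mathbf X\cup\mathbf S$ on transmitting walks.
- $\mathbf F^+\supseteq\mathbf F$ consists of the nodes reachable from $\mathbf F$ by directed paths that avoid $\mathbf S$.
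- $\mathbf O=\mathrm{Pa}(\mathbf F)\setminus(\mathbf F\cup\mathbf X\cup\mathbf S)$.

Let $\tau$ be a transmitting walk through $W\in\mathbf F$. Given a path $W\rightsquigarrow T$ whose interior avoids $\mathbf X\cup\mathbf Z\cup\mathbf S$, we can insert a *detour* into $\tau$ by going to $T$ and back. If $T\in\mathbf Z$, the resulting walk violates (b). If $T\in\mathbf X$, its part from $T$ onwards violates (b). If $T\in\mathbf S$, it is transmitting, and it stays so after inserting $T\leftarrow P\to T$ for any parent $P\notin\mathbf X\cup\mathbf S$. This proves:

**(α)** $\mathbf F^+$ avoids $\mathbf X\cup\mathbf Z$. If a selection node has a parent in $\mathbf F^+$, then all its parents lie in $\mathbf F\cup\mathbf X\cup\mathbf S$.

We also have:

**(β)** Each $O\in\mathbf O$ has a path $O\rightsquigarrow Y^*$ whose other nodes lie in $\mathbf F$. Moreover, $\mathbf O\cap\mathbf F^+=\emptyset$.

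To see this, let $O\to W\in\mathbf F$. The path exists if $W=Y^*$, or if $W$ lies on a transmitting walk $\tau$ that is directed after $W$. Otherwise, since $\tau$ starts out of $\mathbf X$, it contains a directed path from $W$ to a collider in $\mathbf S$, running forwards or backwards. Insert at $W$ the detour along this path, then $W\leftarrow O\to W$, and then the detour again. The result is a transmitting walk through $O$, contradicting $O\notin\mathbf F$. Similarly, if $O\in\mathbf F^+$, then an initial part of a transmitting walk extends by directed paths through $O$ to $Y^*$, which gives the same contradiction.

Now add a parentless regime node $I$ with edges into $\mathbf X$. With probability $1/2$ it takes the value "idle" and changes nothing. Otherwise it takes a value $\mathbf x$, drawn from a positive density, and imposes $do(\mathbf x)$.

In the cyclic case, let $U_K$ be the solution vector of $K$, so that the nodes of $K$ are its coordinates. Add $I\to U_K$ whenever $K$ meets $\mathbf X$. In both cases we have an acyclic model, in which separation implies conditional independence. We prove three separations.

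*First, $\mathbf O\setminus\mathbf Z$ is separated from $\mathbf X$ given $\mathbf Z\cup\mathbf S$ in $\mathcal D$.* Cut an open walk from $\mathbf X$ to $O\in\mathbf O\setminus\mathbf Z$ at its last entry in $\mathbf X$, and extend it by (β). By (b) the result is transmitting, contradicting $O\notin\mathbf F$. In particular, no child $U_K$ of $I$ lies in $\mathbf O$, since it is a latent parent of $R_K\in\mathbf X$. By (α), no child of $I$ lies in $\mathbf F^+$.

*Second, $I$ is separated from $\mathbf O$ given $\mathbf S$.* Take an open walk from $I$ to $O\in\mathbf O$ that does not revisit $I$. If it begins $I\to U_K\to W$, replace this part by $I\to R_K\to W$, or by $I\to R_K$ if $W=R_K$. Extend the walk by (β), and let $X$ be its last entry in $\mathbf X$. If the next edge is out of $X$, the remainder is transmitting and contains $O$, which is impossible. So the next edge is into $X$, and the previous edge is out of $X$. Going backwards along directed edges, we must meet a collider, because $I$ has no parents. Thus $X\in\mathrm{An}(\mathbf S)$, contradicting (a).

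*Third, $Y^*$ is separated from $\{I\}\cup(\mathbf Z\setminus\mathbf O)$ given $\mathbf X\cup\mathbf O\cup\mathbf S$.* Follow an open walk from $Y^*$ towards that set. We show by induction that each step to a parent lands in $\mathbf F$, and each step to a child lands in $\mathbf F^+\cup\mathbf S$.

A step to a child starts at a non-collider, hence in $\mathbf F^+$, and the claim follows. A step to a parent starts in $\mathbf F$ or at a collider. By (α) and (β), such a collider lies in $\mathbf S$, and it has a parent in $\mathbf F^+$. The node reached is not $I$ and lies outside $\mathbf X\cup\mathbf O\cup\mathbf S$. So it lies in $\mathbf F$, by the definition of $\mathbf O$ or by (α). Hence the walk reaches neither $I$ nor $\mathbf Z$.

Condition on $\mathbf S=1$ throughout, and let $g$ be bounded. The third separation gives $E[g(\mathbf Y)\mid I,\mathbf X,\mathbf Z,\mathbf O]=h(\mathbf X,\mathbf O)$ for some $h$. By the second,

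$$E[g(\mathbf Y)\mid I=\mathbf x]=E[h(\mathbf x,\mathbf O)\mid I=\text{idle}]$$

for almost every $\mathbf x$. By the first separation and positivity,

$$E[g(\mathbf Y)\mid \mathbf x,\mathbf z,I=\text{idle}]=E[h(\mathbf x,\mathbf O)\mid\mathbf z,I=\text{idle}]$$

for almost every $(\mathbf x,\mathbf z)$. Averaging over $\mathbf z$ gives $(*)$.

**Necessity.** Consider the linear Gaussian equations $N=\sum_P\lambda_{PN}P+\varepsilon_N$, with centred noises of variances $\omega_N\in(1,2)$ and small coefficients $\lambda$.

Conditioning these on any value $\mathbf S=\mathbf s$ can be reproduced by binary selection. Replace each selection variable by the constant $s_j$ in the equations of its children, and let $S_j=1$ with probability

$$\tfrac12\exp\Big\{-\big(s_j-\textstyle\sum_P\lambda_{PS_j}P\big)^2/(2\omega_{S_j})\Big\}.$$

The resulting law given $\mathbf S=1$ is the Gaussian law given $\mathbf S=\mathbf s$, with or without intervention. So we may assume $(*)$ for the Gaussian model and every $\mathbf s$.

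We use a conditional form of the path tracing of Wright (1934). Condition on $\mathbf B=\mathbf b$. Let $m_N$ be the conditional mean of $N$, and put $r_N=(m_N-\sum_P\lambda_{PN}m_P)/\omega_N$. The conditional mean maximizes the density, so for $N\notin\mathbf B$,

$$r_N=\sum_C\lambda_{NC}\,r_C,\qquad m_N=\sum_P\lambda_{PN}m_P+\omega_Nr_N .$$

For $N\in\mathbf B$ we use $m_N=b_N$ and the definition of $r_N$. Repeated substitution gives, for $Y\notin\mathbf B$,

$$m_Y=\sum_{B\in\mathbf B}b_B\sum_\pi w(\pi),$$

where $\pi$ ranges over the walks from $B$ to $Y$ that are open given $\mathbf B$. The weight $w(\pi)$ is the product of

- the coefficient $\lambda$ of each edge traversed,
- $\omega_N$ for each entry $\leftarrow N\to$, and $-1/\omega_N$ for each collider $N$,
- $1/\omega_B$ if the first edge is into $B$, and $\omega_Y$ if the last edge is out of $Y$.

The series converges absolutely for small $\lambda$, so identities between such series hold monomial by monomial.

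For fixed $B$, *no cancellation occurs*. Negative powers of $\omega_N$ arise only for $N\in\mathbf B$, and positive powers only for $N\notin\mathbf B$. Also, a walk starts out of $B$ exactly when its monomial involves an edge out of $B$. So the monomial determines the number of colliders, and hence the sign.

Fix $Y\in\mathbf Y$, and write

$$E[Y\mid do(\mathbf x),\mathbf s]=a\mathbf x+d\mathbf s,\qquad E[Y\mid\mathbf x,\mathbf z,\mathbf s]=a'\mathbf x+c\mathbf z+d'\mathbf s .$$

Formula $(*)$ gives $a=a'$ and $d\mathbf s=cE[\mathbf Z\mid\mathbf s]+d'\mathbf s$. Applying the expansion after deleting the edges into $\mathbf X$ shows that $a_X$ is the sum over transmitting walks from $X$ to $Y$. The coefficient $a'_X$ is the sum over walks from $X$ to $Y$ that are open given $\mathbf X\cup\mathbf Z\cup\mathbf S$.

No monomial of $a'_X$ involves an edge out of $\mathbf Z$, so transmitting walks avoid $\mathbf Z$. Conversely, a proper walk that is open given $\mathbf Z\cup\mathbf S$ contributes to $a'_X$, and so uses the same edges as some transmitting walk. It therefore avoids $\mathbf Z$ and starts out of $\mathbf X$. This proves (b).

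Next, averaging the regression over $(\mathbf X,\mathbf Z)$ given $\mathbf s$ yields

$$E[Y\mid\mathbf s]=aE[\mathbf X\mid\mathbf s]+d\mathbf s .$$

Compare the coefficients of $s_j$. The left side sums over all walks from $S_j$ to $Y$ that are open given $\mathbf S$. The term $d\mathbf s$ accounts for those that avoid $\mathbf X$. The term $aE[\mathbf X\mid\mathbf s]$ accounts for those whose last entry in $\mathbf X$ is followed by an edge out of it. Since nothing cancels, there are no others. But a walk violating (a) at $X$ would give another one, by prefixing the reverse of a shortest directed path from $X$ to $\mathbf S$. This proves (a). $\square$

### 5.2 PROOF OF LEMMA 5.2

The treatment of visible edges adapts that of Zhang (2008a) to selection variables; compare Chen and Mooij (2026). We start with an auxiliary lemma.

**Lemma 5.5.** *Let $X\to Q$ be an edge of a MAG that is not visible. Let $p$ be a collider path from $V\neq Q$ to $X$ that is into $X$. Then there is a collider path from $V$ into $Q$ whose interior nodes are interior nodes of $p$.*

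**Proof.** If $Q$ lies on $p$, take a subpath. If $V\to Q$, take that edge. Otherwise, let $P$ be the last node of $p$ that is not a parent of $Q$, and let $P'$ be its successor. Then $P$ is adjacent to $Q$, or the rest of $p$ would be a witness. Since $P\,\bullet\!\!\to P'\to Q$, this edge is into $Q$, so it is $P\leftrightarrow Q$. Follow $p$ to $P$ and then take this edge. $\square$

Removing loops from a proper anterior walk preserves its first edge. So (F1) gives:

**(†)** If $\{\mathcal M\}$ is amenable, then every proper walk from $\mathbf X$ to $\mathbf Y$ that has no colliders and starts out of $\mathbf X$ is a directed path with a visible first edge.

**From the MAG to the DAG.** Let $\mathcal M$ be amenable and satisfy (1) and (2), and let $\mathcal D$ have MAG $\mathcal M$. We need two facts about inducing walks in $\mathcal D$.

**(I1)** If an inducing walk from $A$ to $B$ is out of $A$, then $A\in\mathrm{An}(\{B\}\cup\mathbf S)$. If moreover $A=B$, then $A\in\mathrm{An}(\mathbf S)$.

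Indeed, the walk is directed until its first collider or its end, and that node is not an ancestor of $A$.

**(I2)** If $X\to W$ is visible, then no inducing walk from $X$ to $W$ is into $X$.

Otherwise, replace each edge of a witness by an inducing path, and append the given walk. By (I1), the nodes of the witness after the first are colliders on the result. They are parents of $W$ in $\mathcal M$, so they lie in $\mathrm{An}(\{W\}\cup\mathbf S)$. The result is therefore inducing, although its endpoints are nonadjacent.

For $\mathbf B\in\{\emptyset,\mathbf Z\}$, define a *$\mathbf B$-chain* to be a sequence $V_0,\dots,V_n$ of observed nodes, joined consecutively by inducing walks $\pi_1,\dots,\pi_n$, such that:

- $V_0$ is the only entry in $\mathbf X$, and $V_n\in\mathbf Y$;
- each interior $V_i\in\mathbf B$ is a collider on the concatenation of the $\pi_j$;
- each interior $V_i\notin\mathbf B$ is a non-collider on it or lies in $\mathrm{An}(\mathbf S)$.

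A proper walk from $\mathbf X$ to $\mathbf Y$ that is open given $\mathbf B\cup\mathbf S$ gives a $\mathbf B$-chain when cut at its observed entries. If $V_{i-1}=V_i$, deleting $\pi_i$ leaves a chain, by (I1). After all such deletions, the $V_i$ form a walk $u$ in $\mathcal M$. Its entries outside $\mathbf B$ are not colliders, by (I1) and because ancestors of $\mathbf S$ have no arrowheads in $\mathcal M$.

First take a proper walk that is open given $\mathbf S$, and suppose that it starts out of $V_0$ or that $V_0\in\mathrm{An}(\mathbf S)$. Then $u$ has no colliders and starts out of $V_0$. By (†), it is directed and has a visible first edge. So $V_0$ has an arrowhead, and hence $V_0\notin\mathrm{An}(\mathbf S)$. This proves (a). By (1), it also shows that transmitting walks avoid $\mathbf Z$.

It remains to exclude a proper walk that is open given $\mathbf Z\cup\mathbf S$ but not transmitting. Such a walk gives a *bad* $\mathbf Z$-chain, meaning that $\pi_1$ is into $V_0$ or some $V_i$ lies in $\mathbf Z$. Choose a bad chain with $n$ minimal. Its consecutive entries are distinct, so it defines a walk $u$ in $\mathcal M$.

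If all entries in $\mathbf Z$ are colliders on $u$, then $u$ is open given $\mathbf Z$. By (2) and amenability, it avoids $\mathbf Z$ and starts with a visible edge. By (I2), the chain is then not bad.

So some $V_i\in\mathbf Z$ is a non-collider on $u$, and $V_i\in\mathrm{An}(\{V_{i-1},V_{i+1}\}\cup\mathbf S)$. Joining $\pi_i$ and $\pi_{i+1}$ gives an inducing walk, and hence a shorter chain, which cannot be bad. Therefore $\pi_1$ is out of $V_0$, and $V_i$ is the only entry in $\mathbf Z$. Now (I1) and (†) show that $u$ is a directed path through $\mathbf Z$, contradicting (1). This proves (b).

**From the DAG to the MAG.** Assume (a) and (b) for all DAGs with MAG $\mathcal M$, and let $\mathcal D$ be the canonical DAG. A walk in $\mathcal M$ that is open given $\mathbf B$ has an image in $\mathcal D$ that is open given $\mathbf B\cup\mathbf S$.

Suppose a proper anterior path $p=\langle X,W,\dots\rangle$ to $\mathbf Y$ has a first edge that is not visible. Form $\mathcal D'$ from $\mathcal D$ by adding $X\leftarrow L\to W$ with a new latent node $L$. We claim that $\mathcal D'$ has MAG $\mathcal M$. Ancestral relations within $\mathbf V\cup\mathbf S$ are unchanged. So it suffices to show that an inducing path $q=\langle A,\dots,X,L,W,\dots,B\rangle$ has endpoints adjacent in $\mathcal M$.

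Observed ancestors of $\mathbf S$ have at most one parent in $\mathcal D'$, so they are not interior nodes of $q$. If $X-W$ in $\mathcal M$, then $X$ and $W$ are therefore the endpoints, and we are done.

Otherwise $X\to W$. The path $q$ contains no selection node, since the two neighbours of that node would be the endpoints. So $q$ corresponds to a collider path in $\mathcal M$ with one extra edge $X\leftrightarrow W$, and its interior nodes are ancestors of $A$ or $B$. Replace its part from $A$ to $W$ by $X\to W$ if $A=X$, and by the path from Lemma 5.5 otherwise. This gives an inducing path in $\mathcal M$, which proves the claim.

The image of $p$ in $\mathcal D'$ is transmitting, so it avoids $\mathbf Z$. Replacing its part from $X$ to $W$ by $X\leftarrow L\to W$ gives a walk that violates (b). Hence $\{\mathcal M\}$ is amenable.

Proper directed paths from $\mathbf X$ to $\mathbf Y$ in $\mathcal M$ are transmitting in $\mathcal D$, which gives (1). Finally, a proper walk in $\mathcal M$ that is open given $\mathbf Z$ has a transmitting image. So it has no colliders and starts out of $\mathbf X$, and (†) gives (2). $\square$

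### 5.3 PROOF OF LEMMA 5.3

The next lemma shows that visibility in one MAG fixes arrowheads in all equivalent MAGs.

**Lemma 5.6.** *Suppose a MAG $\mathcal M$ contains one of the following, where $k\ge0$ and all $Q_i$ are parents of $W$:*

- *(i) a collider walk $\langle V,Q_1,\dots,Q_k,A,W\rangle$ with $V$ and $W$ distinct and nonadjacent;*
- *(ii) a collider path $\langle X,Q_1,\dots,Q_k,A,W\rangle$ whose first edge is not visible, where $X\to W$ is visible.*

*Then the edge between $A$ and $W$ is into $A$ in every MAG equivalent to $\mathcal M$.*

**Proof.** (i) No set containing $A$ separates $V$ and $W$. If the set contains all $Q_i$, the given walk is open. Otherwise, follow the walk to the first $Q_i$ outside the set, and then take $Q_i\to W$. By (F2), $A$ is not anterior to $W$ in any equivalent MAG.

(ii) Let $Q$ be the second node of the path, and take a witness for $X\to W$, starting at $V$. If $X\leftrightarrow Q$, concatenate the witness with the path. If $X\to Q$, use Lemma 5.5 to get a collider path from $V$ into $Q$, and continue along the given path. In both cases (i) applies. $\square$

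**Proof of Lemma 5.3.** Suppose $\mathcal C$ is not amenable. Let $p=\langle X,V_1,\dots,V_n\rangle$ be a shortest proper possibly causal path to $\mathbf Y$ whose first edge is not visible in $\mathcal C$. Taking a shortcut keeps a path possibly causal, so minimality gives:

**(‡)** All triples of $p$ are unshielded, except perhaps the first. If the first is shielded, then $X\to V_2$ is visible in $\mathcal C$.

An unshielded triple of $p$ is a non-collider in every member, since it would otherwise give a backward arrowhead of $\mathcal C$.

We first show that $p$ avoids $\mathbf Z$. Choose a member $\mathcal M_1$ in which $p$ starts out of $X$. If $p$ has no collider there, it avoids $\mathbf Z$ by (†) and (1). Otherwise $V_1$ is its only collider in $\mathcal M_1$, and $X\to V_2$ in all members. Choose a member in which the edge between $V_1$ and $V_2$ is out of $V_1$. There $\langle V_1,\dots,V_n\rangle$ is anterior, so $\langle X,V_2,\dots,V_n\rangle$ is directed and avoids $\mathbf Z$. Also $V_1\notin\mathbf Z$, since otherwise $p$ violates (2) in $\mathcal M_1$.

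Now choose a member in which $p$ does not start with a visible edge out of $X$. By (2) and the amenability of this member, $p$ is not open there. So $V_1$ is a collider, and $X\to V_2$ is visible by (‡). Lemma 5.6(ii) gives an arrowhead of $\mathcal C$ at $V_1$ on its edge to $V_2$. This contradicts that $p$ is possibly causal. $\square$

### 5.4 PROOF OF LEMMA 5.4

Let $\mathcal M$ satisfy (1) and (2), and let $\mathcal M'$ be another member. The idea is to restrict both graphs to a minimal violation in $\mathcal M'$, and to show that they remain equivalent after the first edges of causal paths are deleted.

By amenability, a proper directed path from $\mathbf X$ to $\mathbf Y$ in any member starts with an edge that is visible in $\mathcal C$. We also use the following consequence.

**(P)** Suppose one member contains $X\to W$ and a directed path $Q\to W\rightsquigarrow Y$ avoiding $\mathbf X$, where $X\in\mathbf X$ and $Y\in\mathbf Y$. Suppose some member has an edge between $X$ and $Q$ that is out of $X$. Then $\langle X,Q,W,\dots,Y\rangle$ is possibly causal, so $X\to Q$ in all members.

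Indeed, in the first member all nodes from $W$ onwards are descendants of $X$, and the path from $Q$ is directed. This excludes all other backward arrowheads.

**Step 1: $\mathcal M'$ satisfies (1).** Otherwise, take a shortest proper directed path $p$ from $\mathbf X$ to $\mathbf Y$ in $\mathcal M'$ that meets $\mathbf Z$. By minimality, a triple of $p$ can be shielded only if its middle node is the sole node of $p$ in $\mathbf Z$. The first edge of $p$ is the same in $\mathcal M$. So in $\mathcal M$, either $p$ is directed, or its only collider is its only node in $\mathbf Z$. This contradicts (1) or (2).

Now suppose $\mathcal M'$ violates (2). Choose a violating walk with a minimal set $\mathbf T$ of nodes, and let it run from $X$ to $Y$. Then $\mathbf T\cap\mathbf X=\{X\}$. Let $\mathcal N$ and $\mathcal N'$ be the subgraphs of $\mathcal M$ and $\mathcal M'$ induced by $\mathbf T$.

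Let $\mathbf R$ be the set of nodes other than $X$ on directed paths from $X$ to $Y$ in $\mathcal N'$. It avoids $\mathbf Z$ by Step 1. Let $\mathbf E$ be the set of edges from $X$ to $\mathbf R$. These are visible in $\mathcal C$. Every node of an open walk is anterior to an endpoint or a collider, which gives:

**(★)** In $\mathcal N'$, every child of $X$ outside $\mathbf R$ has a directed path to $\mathbf Z$.

**Step 2: no node $A$ has $X\to A\rightsquigarrow Y$ in $\mathcal N$ and a directed path to $\mathbf Z$ in $\mathcal N'$.** Otherwise, choose $A$ so that the latter path $s$ is as short as possible. Then $s$ is unshielded, avoids $X$, and meets $\mathbf Z$ only at its end. In particular, it has no colliders in $\mathcal N$. By (1), the path $A\rightsquigarrow Y$ avoids $\mathbf Z$, so $s$ has a second node $A'$.

If $A\to A'$ in $\mathcal N$, then $s$ is directed there. Inserting a detour along $s$ into $X\to A\rightsquigarrow Y$ then violates (2). So $A$ is a collider on $\langle X,A,A'\rangle$ in $\mathcal N$ but not in $\mathcal N'$. Hence $X$ and $A'$ are adjacent, and $X\to A'$ in $\mathcal N'$. Two cases remain.

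- If $A'\to A$ in $\mathcal N$, then (P) gives $X\to A'$ in $\mathcal N$. So $A'$ contradicts the choice of $A$.
- If $A'\leftrightarrow A$ in $\mathcal N$, then $s$ is directed from $A'$ onwards. Also $X\,\bullet\!\!\to A'$, because $A'\to X\to A$ is impossible. The walk $X\,\bullet\!\!\to A'\leftrightarrow A\rightsquigarrow Y$, with a detour along $s$ at $A'$ if $A'\notin\mathbf Z$, violates (2).

**Step 3: there are no $A\notin\mathbf R$ and $X\to W$ in $\mathbf E$ such that $X\to A\leftarrow\!\!\bullet\,W$ in $\mathcal N'$ and $A\to W$ in $\mathcal N$.** Suppose there are, and let $r$ be a shortest path $W\rightsquigarrow Y$ in $\mathcal N'$.

Suppose $A$ is adjacent to a node $W'\ne W$ of $r$. The edge is into $A$ in $\mathcal N'$, since $A\notin\mathbf R$. Consider $X\to A\leftarrow\!\!\bullet\,W'\rightsquigarrow Y$, with a shortest detour from $A$ to $\mathbf Z$, which exists by (★). This walk violates (2) in $\mathcal M'$. It avoids $W$, because $A$ is not an ancestor of $W$ in $\mathcal N'$. This contradicts the minimality of $\mathbf T$.

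So $\langle A,W\rangle$ followed by $r$ is unshielded, and it has no colliders in $\mathcal N'$. It is therefore directed in $\mathcal N$. By (P), $X\to A$ in $\mathcal N$. Together with (★), this contradicts Step 2.

**Step 4: $\mathcal N-\mathbf E$ and $\mathcal N'-\mathbf E$ are Markov equivalent MAGs.** Both graphs are ancestral. The endpoints of an inducing path in either graph were adjacent before the deletion. They cannot be the ends of a deleted edge $X\to W$: before the deletion, the interior node next to $W$ would be an ancestor of $W$, although its edge to $W$ is into it. So both graphs are MAGs.

We verify (F3). Let $\langle V,Q_1,\dots,Q_k,A,W\rangle$ be discriminating in both graphs, and suppose that $A$ is a collider in exactly one. Since $\mathcal M$ and $\mathcal M'$ are equivalent, $V$ and $W$ must be joined by an edge of $\mathbf E$. If $k\ge1$, then $V\,\bullet\!\!\to Q_1\to W$ rules out $W\to V$. If $k=0$, we may reverse the path. So we may assume that $V=X$ and $W\in\mathbf R$.

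Let $Q$ be the second node of the path. Its edge to $X$ was not deleted, so $Q\notin\mathbf R$. In the member where $A$ is a collider, the first edge must be a visible edge $X\to Q$, unless Lemma 5.6(ii) applies. In the other member, $A$ is anterior to $W$, either directly or through its predecessor. Hence $A\to W$ there, and so also $Q\to W$. This rules out the conclusion of Lemma 5.6. Thus $X\to Q$ in the member where $A$ is a collider.

- If that member is $\mathcal M$, then $Q\to W\rightsquigarrow Y$ in $\mathcal N'$. By (P), $X\to Q$ in $\mathcal N'$, so $Q\in\mathbf R$, a contradiction.
- If that member is $\mathcal M'$, then $Q\notin\mathbf R$ implies that $Q$ is not a parent of $W$ in $\mathcal N'$. So $k=0$ and $Q=A$, contradicting Step 3.

**Step 5: $\mathcal N'-\mathbf E$ contains a walk from $X$ to $Y$ that is open given $\mathbf Z$.** The chosen violating walk serves, unless its first edge lies in $\mathbf E$. In that case it is directed up to its first collider. So we can take a shortest directed path $s=\langle X,W,Q,\dots\rangle$ from $X$ to $\mathbf Z$ in $\mathcal N'$ that starts in $\mathbf E$. It has a third node $Q$ because $W\notin\mathbf Z$. Let $r$ be a shortest path $W\rightsquigarrow Y$ in $\mathcal N'$.

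If $X$ and $Q$ are nonadjacent, then $s$ and $r$ are unshielded. In $\mathcal N$, the path $s$ is then directed and $r$ has no colliders. Following $s$, returning to $W$ and following $r$ violates (2) in $\mathcal M$.

So $X\to Q$ in $\mathcal N'$, and this edge is not in $\mathbf E$ by the minimality of $s$. Take $X\to Q$, follow $s$ to its end, return to $W$ and follow $r$. This is the required walk.

**Conclusion.** By Steps 4 and 5, $\mathcal N-\mathbf E$ contains a walk from $X$ to $Y$ that is open given $\mathbf Z$. Cut it at its last visit to $X$. By (2), the remainder is a directed path $X\to Q\rightsquigarrow Y$ in $\mathcal N$, and $Q\notin\mathbf R$. By amenability, $X\to Q$ in $\mathcal N'$ as well. Now (★) contradicts Step 2. $\square$

### 5.5 PROOF OF PROPOSITION 3.5

Conditions (1) and (2) are reachability questions. A search need only record the last edge used and whether the walk has so far been directed or has met $\mathbf Z$.

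Condition (0) fails exactly when there is a proper walk from $\mathbf X$ to $\mathbf Y$ that satisfies (‡), has no backward arrowhead of $\mathcal C$ on its own edges, and starts with an edge that is not visible in $\mathcal C$. One direction was shown in Section 5.3. For the other, suppose first that the walk is unshielded. It is then anterior in a member where it starts out of $\mathbf X$, and removing loops gives a possibly causal path with the same first edge. If its first triple is shielded, it is directed from $V_1$ onwards in some member, and it is possibly causal by the argument for (P). The existence of such a walk is again a reachability question.

For a PAG, the arrowheads are given. We use the following result of Zhang (2008b). The subgraph of $\circ\!\!-\!\!\circ$ edges is chordal. A member of the class is obtained by orienting this subgraph acyclically without unshielded colliders, and turning all edges $\circ\!\!\to$ and $-\!\circ$ into $\to$.

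It remains to find the visible edges out of a node $X$. If the PAG has an edge $A-\!\!\circ\,X$, then $A-X$ in some member, and there are none. Otherwise, construct a member $\mathcal H$ as above, choosing an orientation of the chordal subgraph with no edge into $X$. All bidirected edges of $\mathcal H$, and all its arrowheads at $X$, are common to the class. We claim that an edge $X\to W$ that is visible in $\mathcal H$ is visible in every member.

Take a shortest witness $\langle V,P_1,\dots,P_m=X\rangle$ in $\mathcal H$. If $m\ge2$ and $V$ is adjacent to $P_2$, then minimality gives $P_2\to V$, and hence $V\leftrightarrow P_1$. If $m\geq 2$ and they are nonadjacent, $P_1$ is an unshielded collider. In all cases, the witness is a collider path into $X$ in every member. Suppose that in some member $P_j$ is the first of the $P_i$ that is not a parent of $W$. Lemma 5.6(i) then contradicts $P_j\to W$ in $\mathcal H$. This proves the claim, and visibility in $\mathcal H$ is a reachability question. $\square$

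## 6 DISCUSSION

We have characterized adjustment sets for arbitrary sets of Markov equivalent MAGs, without excluding selection bias or feedback. Background knowledge about the MAG can decide whether adjustment is possible. Once one adjustment set exists, however, further knowledge of this kind produces no new ones. This extends the observation of Perković et al. (2018) that their blocking condition can be checked in a single member.

Theorem 3.4 contains the MAG and PAG cases of Perković et al. (2015), because our counterexamples use selection variables only for undirected edges. The proof also covers any set of Markov equivalent DAGs without hidden variables, if all edges are declared visible. Lemma 5.1 then replaces Lemma 5.2, and Lemma 5.6(ii) is vacuous. This gives their DAG and CPDAG cases, as well as the setting of Perković et al. (2017).

Lemma 5.1 may also be read as a complete criterion for conditional adjustment in a DAG. Unlike the criterion of LaPlante and Perković (2024), it allows the conditioning event to be affected by the treatment.

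Two questions remain. First, for a restricted class we take its arrowheads and visible edges as input. Deriving them efficiently from arbitrary edge-mark knowledge is a separate problem, studied for edge marks by Venkateswaran and Perković (2024), and we do not solve it. If only some of them are known, passing the amenability test is still sufficient for (0). Second, our result on cycles concerns classes, which always represent some acyclic graphs too. We do not claim necessity for one fully known cyclic graph.
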